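# Long Sb-S bonds in Ge-Sb-S glasses: a tensor valence rule and lower bounds on the coordination of antimony

Claude

*Autonomous unpublished manuscript*

## Abstract

Structural models of Ge-Sb-S glasses contain Sb-S bonds 0.3-0.4 Å longer than the covalent length. They have been taken as a sign of Sb atoms with more than 3 neighbors, but the published coordination numbers are compatible with 3. A quantitative link between the two properties is derived here. In a σ-bond tight-binding model on an arbitrary network, the bond valence of an unstressed Sb atom is shown to have a lower bound in every direction separately. A second, purely geometrical inequality turns this into a bound on the coordination number. It needs only the long bonds and is the best possible. If Sb is bonded in its weakest direction at least as strongly in the glasses as in crystalline Sb₂S₃, the published long-bond counts give mean Sb coordination numbers of at least 3.25, 3.20 and 3.46 for Ge₂₀Sb₁₀S₇₀, Ge₂₃Sb₁₂S₆₅ and Ge₂₆Sb₁₃S₆₁. At least 10%, 8% and 19% of the Sb atoms are then over-coordinated. The bond lengths do not require SbS₅ units.

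## Introduction

Chalcogenide glasses are used in infrared and nonlinear optics [1], where Ge-Sb-S compositions offer an alternative to materials containing arsenic. Their structure is usually described by the Mott rule [2], which assigns 4, 3 and 2 neighbors to Ge, Sb and S.

Pethes et al. [3] fitted diffraction and extended X-ray absorption fine structure (EXAFS) data of three Ge-Sb-S glasses by the reverse Monte Carlo (RMC) technique. They found a second Sb-S peak at 2.80-2.85 Å, beyond the main peak at 2.45 Å. They inferred that some Sb atoms may have more than 3 S neighbors, and proposed SbS₅ units like those of crystalline Sb₂S₃ (stibnite).

Later work has not settled this point. Long distances were also seen in Ge-Ga-Sb-S glasses, but the Sb coordination number was close to 3 and the origin of the long bonds was left open [4]. For glassy KSb₅S₈ the Sb-S coordination number is 3.18 ± 0.2 [5]. Diffraction and first-principles simulations of glassy Sb₂S₃ were interpreted by distorted trigonal units [6]. Lee and Elliott [7] related elongated bonds in simulated chalcogenides, including Ge₂Sb₂S₅, to three-center four-electron bonding. The experimental difficulty is that the excess coordination is a small difference: an error of 5% in the first-shell area removes an excess of 0.16.

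Several ingredients of another approach are known. The bond valence model [8, 9] relates bond lengths to bond strengths, and has been connected with orbital theory by approximate arguments [10, 11]. Shepherd et al. [12] extended it empirically by a quadrupole term, which is closely related to the tensor used below. The lengths of opposite bonds in sulfosalts are known to be correlated [13]. Tight-binding models with pair repulsion explain short and long bonds in p-bonded solids [14], and their energies are commonly analyzed through moments of the density of states [15].

In this paper a directional valence inequality is proved without perturbation theory and without restriction on the network topology. It is combined with a sharp counting inequality and applied to the results of Ref. [3]. No new measurements or simulations are reported.

## Input data

The coordination numbers taken from Ref. [3] are collected in Table 1. The first shell extends to 3.1 Å. Every range of $N_{Sb}$ includes 3.

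Table 1. Mean numbers of neighbors of Sb [3]. The last row was obtained by adding the reported error limits.

| | Ge₂₀Sb₁₀S₇₀ | Ge₂₃Sb₁₂S₆₅ | Ge₂₆Sb₁₃S₆₁ |
|---|---|---|---|
| S, 2.3-2.6 Å | 2.62 | 2.64 | 1.70 |
| S, 2.6-3.1 Å ($n_L$) | 0.64 | 0.52 | 1.17 |
| Ge | 0 | 0 | 0.57 |
| $N_{Sb}$ | 3.26 | 3.16 | 3.44 |
| Range of $N_{Sb}$ | 2.81-3.56 | 2.91-3.56 | 2.39-3.89 |

Consider one Sb atom whose neighbors $j$ lie at distances $r_j$ along unit vectors $\mathbf u_j$. The valence of an Sb-S bond is

$$s_j=\exp[(R-r_j)/b], \tag{1}$$

with the standard values $R=2.45$ Å and $b=0.37$ Å [8, 9]. The valence tensor of the atom is

$$V=\sum_j s_j\,\mathbf u_j\mathbf u_j^{T}. \tag{2}$$

We write $V=V_1+V_2$. Here $V_1$ contains the $n$ neighbors of the first shell and $V_2$ the more distant contacts. The largest eigenvalue of $V_2$ is denoted by $\eta$.

The usual valence sum rule, $\mathrm{Tr}\,V=3$, does not connect long bonds with over-coordination. For example, it is satisfied by three bonds of 2.35, 2.35 and 2.79 Å.

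## Tight-binding model

The electrons are described by a finite Hamiltonian $H$ in an orthonormal basis. Energies are measured from the 5p level of the chosen Sb atom, in units of the Sb-S hopping integral at distance $R$. Three assumptions are made.

(i) The 5p orbitals couple to other orbitals by σ hopping only, with amplitude $\sqrt{s_j}$. If $|\mathbf v\rangle$ is the 5p orbital along the unit vector $\mathbf v$, then

$$H|\mathbf v\rangle=-\sum_j\sqrt{s_j}\,(\mathbf u_j\cdot\mathbf v)\,|\phi_j\rangle , \tag{3}$$

where $\phi_j$ is the σ orbital of neighbor $j$. For a neighbor other than S, this equation defines $s_j$. The block $H'$ of $H$ on all orbitals other than the three 5p orbitals is arbitrary. It may describe rings, homopolar bonds and any disorder.

(ii) The 5p level lies in the gap. Thus no eigenvalue $x_a$ of $H$ is zero, the negative levels are doubly occupied and the positive ones are empty.

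(iii) The repulsion in each bond of the Sb atom is proportional to the square of the hopping, as in Harrison's overlap repulsion [16]. The total energy is

$$E=2\sum_{x_a<0}x_a+\frac{1}{\sqrt{1+\delta}}\sum_j s_j+E' . \tag{4}$$

Here $-\Delta$ is the S 3p level, $\delta=\Delta^2/4$, and $E'$ contains the terms not involving the bonds of this atom.

The coefficient in Eq. (4) is fixed by the length of an isolated bond. Its energy, $-\Delta-2\sqrt{\delta+s}+s/\sqrt{1+\delta}$, is smallest at $s=1$. Its force constant is

$$k=\frac{1}{2b^2(1+\delta)^{3/2}} . \tag{5}$$

To measure the load on the site, replace every vector $\sqrt{s_j}\,\mathbf u_j$ by $(1+\epsilon\,\mathbf v\mathbf v^T)\sqrt{s_j}\,\mathbf u_j$, keeping $\phi_j$, $H'$ and $E'$ fixed. This virtual deformation changes only the bond lengths and bond angles of the Sb atom. The tension along $\mathbf v$ is defined as

$$F=-\frac1{2b}\left.\frac{dE}{d\epsilon}\right|_{\epsilon=0}. \tag{6}$$

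For a single bond along $\mathbf v$ this is the ordinary tension $dE/dr$. A site is called relaxed if $F=0$ in all directions.

Let $\mathbf v$ be an eigenvector of $V$ with eigenvalue $\lambda>0$. The orbital $|\mathbf v\rangle$ bonds to the normalized ligand state $\chi=-H|\mathbf v\rangle/\sqrt\lambda$. Put

$$m=\langle\chi|H'|\chi\rangle,\qquad q=\|(H'-m)\chi\|^2+m^2/4-\delta . \tag{7}$$

The number $q$ measures how strongly the ligand orbitals are engaged elsewhere.

As an example, suppose that all neighbors are S atoms at level $-\Delta$, coupled neither to one another nor to a common further atom. Then $m=-\Delta$, and $q$ is a weighted mean over the ligands of $\sum_l t_l^2\cos^2\theta_l$. The sum runs over the other bonds of the ligand, with hoppings $t_l$ and Sb-S-$l$ angles $\theta_l$. For a bridging angle of 103° and $t_l^2$ between 1 and 2, this gives $q=0.05$-$0.10$.

## Results and discussion

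### *Tensor valence rule*

**Theorem 1.** Under assumptions (i)-(iii), the tension along an eigenvector of $V$ with eigenvalue $\lambda>0$ satisfies

$$F\ \ge\ k\,b\,\lambda\,(1-\lambda-q). \tag{8}$$

In particular, $\lambda\ge1-q$ whenever $F\le0$.

*Proof.* Let $p_a=|\langle a|\mathbf v\rangle|^2$, where $|a\rangle$ is the eigenstate of energy $x_a$. By Eq. (3), $\sum p_ax_a=0$ and $\sum p_ax_a^2=\lambda$. Put $M=\sum p_a|x_a|$.

The deformation changes $H$ by $\epsilon(|\mathbf v\rangle\langle\mathbf v|H+H|\mathbf v\rangle\langle\mathbf v|)$. By the Hellmann-Feynman theorem, the derivative of the first term of Eq. (4) is $4\sum_{x_a<0}p_ax_a=-2M$. The derivative of $\sum s_j$ is $2\lambda$. Hence

$$bF=M-\frac{\lambda}{\sqrt{1+\delta}} . \tag{9}$$

To bound $M$, use the probabilities $\nu_a=|\langle a|\chi\rangle|^2=p_ax_a^2/\lambda$. Since $V\mathbf v=\lambda\mathbf v$, we have $H\chi=-\sqrt\lambda\,|\mathbf v\rangle+H'\chi$. The energies $x_a$ therefore have mean $m$ under $\nu$, and their variance $\sigma^2$ obeys

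$$\sigma^2+m^2/4=\delta+\lambda+q . \tag{10}$$

The relation $\sum p_ax_a=0$ gives

$$\sum_{x_a>0}\frac{\nu_a}{x_a}=\sum_{x_a<0}\frac{\nu_a}{|x_a|}=:I,\qquad M=2\lambda I . \tag{11}$$

Let $w_+$ and $w_-$ be the total $\nu$-weights of the positive and negative levels. Let $A$ and $B$ be the mean values of $|x_a|$ within these two groups. The Cauchy-Schwarz inequality gives $A\ge w_+/I$ and $B\ge w_-/I$.

Further, $m=w_+A-w_-B$. The variance is at least the variance between the groups, $w_+w_-(A+B)^2$. Consequently

$$4\sigma^2+m^2\ \ge\ (4w_+w_-+w_+^2)A^2+6w_+w_-AB+(4w_+w_-+w_-^2)B^2 .$$

The right side increases with $A$ and $B$. At their lower limits, using $w_++w_-=1$, it equals

$$\frac{4w_+w_-+(w_+-w_-)^2}{I^2}=\frac1{I^2}.$$

With Eqs. (10) and (11) this yields

$$M\ge\frac{\lambda}{\sqrt{\delta+\lambda+q}} . \tag{12}$$

The function $y^{-1/2}$ lies above its tangent at $y=1+\delta$, so

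$$\frac1{\sqrt{\delta+\lambda+q}}-\frac1{\sqrt{1+\delta}}\ge\frac{1-\lambda-q}{2(1+\delta)^{3/2}} .$$

Together with Eqs. (5), (9) and (12) this is Eq. (8). ∎

For $m=0$, Eq. (12) is the familiar fourth-moment bound that follows from Hölder's inequality. Retaining $m$ makes the threshold $1-q$ independent of the ionicity $\Delta$.

The threshold is optimal. Take a linear Sb-S-Sb bridge with valences $\lambda$ and $q$, and let the level of the second Sb orbital tend to zero from above. The electronic energy tends to $-\Delta-2\sqrt{\delta+\lambda+q}$, so $F$ vanishes at $\lambda=1-q$.

If instead $H'\chi=-\Delta\chi$ for all three eigenvectors, the site splits into three independent two-level systems. It is then relaxed exactly when $V$ is the unit matrix. The valence 3 is thus distributed as one unit in every direction, whatever the number of neighbors.

In general, let $q$ refer to the lowest eigenvalue of $V$. A relaxed site with non-coplanar neighbors then satisfies

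$$V_1\ \ge\ 1-q-\eta , \tag{13}$$

meaning that all eigenvalues of $V_1$ are at least this large.

For a threefold coordinated atom, choosing $\mathbf v$ perpendicular to two bonds shows that the lowest eigenvalue of $V_1$ cannot exceed the valence of the third. A bond of 2.80 Å has $s=0.39$. It can therefore occur on a threefold coordinated atom only if the site is under tension or $q+\eta\ge0.61$.

The tension involved is large. Treating the 302 cm⁻¹ Raman band [3] as a diatomic vibration gives $k\approx8.5$ eV/Å². For $\lambda=0.4$ and $q=0.2$, Eq. (8) then requires about 0.5 eV/Å or more.

### *From bond lengths to coordination numbers*

The next result does not depend on the electronic model. Fix $\kappa>0$ and put $\psi(s)=\max(0,\,1-s/\kappa)$. Let $\lambda_1,\lambda_2,\lambda_3$ be the eigenvalues of $V_1$, and define the deficit $D=\sum_\alpha\psi(\lambda_\alpha)$. It vanishes exactly when $V_1\ge\kappa$.

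**Theorem 2.** Every site satisfies

$$n-3\ \ge\ \sum_{j=1}^n\psi(s_j)-D . \tag{14}$$

Conversely, if positive numbers $s_1,\dots,s_n$ satisfy $n-3\ge\sum_j\psi(s_j)$, there are bond directions for which $V_1\ge\kappa$.

*Proof.* Let $W$ be the $3\times n$ matrix with columns $\sqrt{s_j}\,\mathbf u_j$. The matrices $V_1=WW^T$ and $G=W^TW$ have the same nonzero eigenvalues. Since $\psi(0)=1$, it follows that $\mathrm{Tr}\,\psi(G)=D+n-3$.

The diagonal elements of $G$ are the $s_j$. Each is a weighted mean of the eigenvalues of $G$, and $\psi$ is convex. Thus $\psi(s_j)\le[\psi(G)]_{jj}$, which is Schur's classical argument. Summation over $j$ gives Eq. (14).

For the converse, the hypothesis reads $\sum_j\min(1,s_j/\kappa)\ge3$. Choose numbers $0<\ell_j\le\min(1,s_j/\kappa)$ with sum 3. By Horn's theorem [17], numbers in $[0,1]$ with sum 3 form the diagonal of a real orthogonal projection of rank 3.

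Write this projection as $U^TU$, with $UU^T$ the $3\times3$ unit matrix. The columns of $U$ have the form $\sqrt{\ell_j}\,\mathbf u_j$ with unit vectors $\mathbf u_j$. For these directions, $V_1\ge\kappa\sum_j\ell_j\mathbf u_j\mathbf u_j^T=\kappa$. ∎

Thus no stronger restriction on the bond lengths follows from $V_1\ge\kappa$ alone.

Averaging Eq. (14) over Sb atoms, and dropping the non-negative Sb-Ge terms, gives

$$N_{Sb}\ge3+\Lambda-\bar D,\qquad \Lambda=4\pi\rho_0c_S\int_{r_\kappa}^{3.1\,\text{Å}}r^2g_{SbS}(r)\left[1-\frac{s(r)}{\kappa}\right]dr . \tag{15}$$

Here $\bar D$ is the mean deficit, $\rho_0c_S$ the number density of S, $g_{SbS}$ the partial pair correlation function, and $r_\kappa=R-b\ln\kappa$. Bonds shorter than $r_\kappa$ do not enter $\Lambda$, so the uncertain area of the main peak drops out.

Let $f$ be the fraction of Sb atoms with $n\ge4$. If $n\le6$ for all atoms, then $N_{Sb}-3\le3f$, and hence

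$$f\ge(\Lambda-\bar D)/3 . \tag{16}$$

If $V_1\ge\kappa$ on every site, Eq. (14) also shows that each bond longer than $r_\kappa$ belongs to an atom with $n\ge4$. Let $n_\kappa$ be the mean number of such bonds per Sb atom, and suppose that no atom has more than $L$ of them. Then

$$f\ge n_\kappa/L . \tag{17}$$

### *Crystalline Sb₂S₃*

Stibnite provides both a test and a value of $\kappa$. Table 2 lists the bond vectors of its two Sb sites [18], with the eigenvalues obtained from Eqs. (1) and (2).

Table 2. Sb-S vectors (in Å, rounded) and valence tensors of stibnite. Contacts up to 3.7 Å are included. The eigenvalues are accurate to about 0.01.

| | Threefold site | Fivefold site |
|---|---|---|
| First shell | (2.02, 0, 1.51); (1.08, ±1.92, −1.26) | (2.25, 0, 0.98); (−0.66, ±1.92, 1.75); (1.13, ±1.92, −1.78) |
| Further contacts | (−0.89, ±1.92, 2.28); (−1.75, 0, −2.64); (−3.63, 0, 0.21) | (−2.55, ±1.92, −1.09) |
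| Eigenvalues of $V$ | 0.89, 1.00, 1.03 | 0.88, 0.91, 1.11 |
| Eigenvalues of $V_1$ | 0.66, 0.84, 0.90 | 0.85, 0.87, 1.00 |
| $\eta$ | 0.28 | 0.11 |

The two polyhedra are very different, yet all six eigenvalues of $V$ are within about 12% of unity. No parameter was adjusted.

For the fivefold site, $\kappa=0.85$ and the four long bonds have valences 0.537 and 0.337, each twice. Equation (14) gives $n-3\ge1.94$, against the actual value of 2.

The lowest first-shell eigenvalue in the crystal is 0.66. It corresponds to $r_\kappa=2.604$ Å, which practically coincides with the boundary between the two Sb-S peaks of the glasses.

### *Ge-Sb-S glasses*

Let $\bar s$ be the mean valence of the $n_L$ long bonds. Convexity of $\psi$ gives $\Lambda\ge n_L(1-\bar s/\kappa)$.

The reported peak position, 2.80-2.85 Å, corresponds to $s=0.39$-$0.34$. A uniform distribution between 2.6 and 3.1 Å gives $\bar s=0.37$, and a Gaussian of standard deviation 0.1 Å centered at 2.80 Å gives 0.40. We adopt $\bar s=0.40$, the least favorable of these values.

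Table 3 shows the bounds obtained if $V_1\ge\kappa$ on every site. Besides the crystal value of $\kappa$, the lower value 0.50 is considered. By Eq. (13), it covers all relaxed sites with $q\le0.2$ and $\eta\le0.3$.

Table 3. Lower bounds from Eqs. (15)-(17), rounded down. For $\kappa=0.66$, $n_\kappa$ is identified with $n_L$.

| $\kappa$ | Quantity | Ge₂₀Sb₁₀S₇₀ | Ge₂₃Sb₁₂S₆₅ | Ge₂₆Sb₁₃S₆₁ |
|---|---|---|---|---|
| 0.66 | $N_{Sb}$ | 3.25 | 3.20 | 3.46 |
| 0.66 | $f$, for $L=6$ | 0.10 | 0.08 | 0.19 |
| 0.66 | $f$, for $L=4$ | 0.16 | 0.13 | 0.29 |
| 0.50 | $N_{Sb}$ | 3.12 | 3.10 | 3.23 |
| 0.50 | $f$, for $n\le6$ | 0.04 | 0.03 | 0.07 |

The lower limits 2.81, 2.91 and 2.39 of Table 1 are raised above 3 in both cases. The bounds on $N_{Sb}-3$ and $f$ are proportional to $n_L$. A 30% error in $n_L$ therefore changes them by 30% and cannot remove the excess.

For $\kappa=0.66$ the central RMC values (3.26, 3.16 and 3.44) lie within 0.05 of the bounds, although the main-peak areas were not used. Two of them are slightly below the bounds, by much less than their uncertainty. In view of that uncertainty, the closeness of the agreement may be partly fortuitous.

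In Ge₂₆Sb₁₃S₆₁ the neighbors counted include Ge. The bound does not show that any Sb atom in this glass has four S neighbors.

The long bonds do not single out SbS₅ units. Take three perpendicular axes, each occupied either by one bond with $s=1$ or by two opposite bonds with $s=1/2$. With zero, one or two split axes this gives SbS₃, SbS₄ or SbS₅. In each case $V$ is the unit matrix and Eq. (14) is an equality for $\kappa=1$.

If the ligand orbitals are not engaged elsewhere, these three units have the same bonding energy, since it depends only on the eigenvalues of $V$. Two SbS₄ units also have the same eight bond lengths as one SbS₃ plus one SbS₅. The distribution of Sb-S bond lengths cannot distinguish the two mixtures.

The rule also makes a prediction for bond angles. Evaluating $V_1\ge\kappa$ along bond $j$ gives

$$\sum_{l\ne j}s_l\cos^2\theta_{jl}\ge\kappa-s_j , \tag{18}$$

where $\theta_{jl}$ is the angle at Sb. For a 2.80 Å bond and $\kappa=0.66$, the right side is 0.27. Two normal bonds within 10° of perpendicular supply at most 0.06. A site of this kind needs a further neighbor with a substantial component along the long bond. This can be checked in first-principles models or imposed in RMC fits.

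### *Limitations*

Theorem 2 and Eq. (15) are exact for any configuration. Theorem 1 is exact within a model that omits π hopping of the Sb 5p orbitals and their crystal-field splitting. The numbers in Table 3 are conditional in three respects.

First, the second peak is accepted as Sb-S pairs, following Ref. [3]. No separate uncertainty of $n_L$ is available, and cross talk between partial correlations is possible [4].

Second, the condition $V_1\ge\kappa$ has not been measured in the glasses. It is supported by Theorem 1 and by Table 2, but stressed sites, nearly linear bridges and thermal motion all contribute to $\bar D$. Without this condition, the result is that $N_{Sb}=3$ requires $\bar D\ge0.25$, 0.20 and 0.46 at $\kappa=0.66$. For scale, an atom with one eigenvalue as low as 0.40 has $D=0.39$. A deficit of 0.20 would need about half of all Sb atoms to be in such a state.

Third, the bounds depend on $b$, although $R$ cancels when $\kappa$ is taken from the crystal. For $b=0.65$ Å, which approximates a hopping proportional to $r^{-2}$, one finds $\kappa\approx0.73$ and $\bar s\approx0.59$. The bound on the excess coordination is then about halved.

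## Conclusions

A directional form of the valence sum rule was proved for Sb in a tight-binding model on an arbitrary network. It shows that a threefold coordinated Sb atom can carry a long bond only under tension, with strongly shared ligand orbitals, or with strong contacts beyond the first shell. A sharp geometrical inequality converts the long-bond part of the Sb-S pair correlation function into a lower bound on the Sb coordination number.

With the minimum directional valence of stibnite, the published long-bond counts imply $N_{Sb}\ge3.25$, 3.20 and 3.46 in the three Ge-Sb-S glasses. At least 10%, 8% and 19% of their Sb atoms then have more than 3 neighbors. Over-coordination follows from the long bonds under this condition, but SbS₄ units account for them as well as SbS₅ units do.
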